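# Sharp bounds on the dilasphere mass of non-rotating stars in minimal dilatonic gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In minimal dilatonic gravity (MDG), part of the mass of a star lies outside its surface, in the dilasphere. Numerical neutron star models with four equations of state (EOS) put this part at 15–30% of the total. We prove that it is less than one third for every static, spherically symmetric, asymptotically flat star with non-negative energy density and tangential pressure. The bound holds for any dilaton mass and any single-well potential, and the constant 1/3 is optimal. We also determine the sign of the dilasphere mass. For stars with non-negative scalar curvature we find the optimal bound at each compactness in closed form. The results apply equally to $R+\alpha R^2$ gravity.

## 1. Introduction

The problems of dark matter and dark energy have motivated many extensions of general relativity (GR). The simplest ones add a scalar field. A star excites this field, and the field does not end where the matter ends.

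MDG is the massive Brans–Dicke theory with $\omega=0$. It goes back to O'Hanlon (1972) and was developed by Fiziev (2000, 2013). With $G=c=1$ and signature $(-+++)$, its action is

$$S=\frac1{16\pi}\int(\Phi R-2W(\Phi))\sqrt{-g}\,d^4x+S_{\rm matter},\qquad \Phi>0 .$$

The potential used in stellar models is

$$W=\Lambda\Phi^2+\frac{3}{16\lambda^2}\left(\Phi-\Phi^{-1}\right)^2, \tag{1}$$

where $\lambda$ is the dilaton Compton length. For a neutron star of radius $r_*$ one has $\Lambda r_*^2\sim10^{-44}$. We work throughout in the limit $\Lambda\to0$ at fixed $\lambda$.

Only the following properties of the potential are needed. We call $W\in C^2$ *admissible* if

$$W(1)=W_\Phi(1)=0,\quad W_{\Phi\Phi}(1)>0,\quad (\Phi-1)(\Phi W_\Phi-2W)>0\ \text{ for }\Phi\ne1 . \tag{2}$$

Thus $W/\Phi^2$ has a single well, and $W>0$ for $\Phi\neq1$. The potential (1) with $\Lambda=0$ is admissible for every $\lambda$.

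The field equations are

$$\Phi G_{\mu\nu}+Wg_{\mu\nu}-\nabla_\mu\nabla_\nu\Phi+g_{\mu\nu}\Box\Phi=8\pi T_{\mu\nu},\qquad
3\Box\Phi=8\pi T+2(\Phi W_\Phi-2W). \tag{3}$$

The dilasphere was introduced by Fiziev (2014). Fiziev and Marinov (2016) computed neutron stars with the SLy, BSk19, BSk20 and BSk21 EOS and found that it carries 15–30% of the total mass. In $R+\alpha R^2$ gravity the same region is called the gravitational sphere, and it was studied numerically by Astashenok et al. (2015, 2017) and Sbisà et al. (2019). For white dwarfs in MDG, Staicova (2026) found a share that reaches about 33% at large $\lambda$. The value 1/3 also follows from the known linearized solution for a light dilaton and negligible pressure (see Sbisà et al. 2019).

Earlier inequalities in these theories concern mainly the mass-to-radius ratio (Tsuchida et al. 1998; Goswami et al. 2015). We know of no proof that the dilasphere share is bounded in the nonlinear theory.

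The present paper proves such bounds and shows that they are optimal. The main one covers cores with $3p>\epsilon$, which occur in heavy neutron stars (Kumaran and Lopes 2026) and can push $\Phi$ below 1. The use of monotone functions of dimensionless variables, with thin shells as extremal objects, follows the GR work of Bondi (1964), Andréasson (2008), and Karageorgis and Stalker (2008).

## 2. Basic equations and boundary conditions for static spherically symmetric stars

We use the proper radial distance $l$, with a prime for $d/dl$:

$$ds^2=-N^2dt^2+dl^2+r^2d\Omega^2,\qquad m=\tfrac12r(1-r'^2),\qquad T^\mu{}_\nu={\rm diag}(-\epsilon,p_r,p_t,p_t).$$

This $m$ is the usual mass function of MDG. A perfect fluid has $p_r=p_t=p$.

A *star* is a solution on $0\le l<\infty$ with $N,\Phi>0$, and $r>0$ for $l>0$. The fields are $C^1$ and piecewise $C^2$, and they satisfy three conditions.

* At the center, $r=0$, $r'=1$ and $N'=\Phi'=0$.
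* The matter vanishes for $l>l_*$, and $r'>0$ for $l\ge l_*$.
* As $l\to\infty$, we have $r\to\infty$, $N\to1$ and $m\to M>0$, while $\Phi-1$ and $\Phi'$ decay exponentially.

An asterisk denotes a surface value. The mass of the dilasphere is $M_{\rm dil}=M-m_*$.

Let $d\tau=dl/r$, and let a dot denote $d/d\tau$. The center lies at $\tau=-\infty$. Define

$$x=\frac{rN'}N,\quad y=r',\quad \beta=\frac{r\Phi'}\Phi,\quad u=x+y+\beta,$$

$$(e,P,Q)=\frac{8\pi r^2}{\Phi}(\epsilon,p_r,p_t),\quad w=\frac{r^2W}{\Phi},\quad \eta=\frac{r^2(\Phi W_\Phi-2W)}{\Phi}.$$

By (2), $w\ge0$, and $\eta$ has the sign of $\Phi-1$. The $ll$ component of (3) is the constraint

$$P=w+y^2-1+2y(x+\beta)+x\beta . \tag{4}$$

Eliminating $R$ and $\Box\Phi$ from (3) gives

$$\Phi R_{\mu\nu}-\nabla_\mu\nabla_\nu\Phi=8\pi\left(T_{\mu\nu}-\tfrac13Tg_{\mu\nu}\right)+\tfrac13(\Phi W_\Phi+W)g_{\mu\nu}.$$

The $tt$ and $\theta\theta$ components and the dilaton equation determine the derivatives of $rN\Phi x$, $rN\Phi y$ and $rN\Phi\beta$. Since $(\ln rN\Phi)^{\displaystyle\cdot}=u$, they read

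$$\begin{aligned}
\dot x&=-ux+\tfrac13(2e+P+2Q)-w-\tfrac13\eta,\\
\dot y&=1-uy-\tfrac13(e-P+Q)-w-\tfrac13\eta,\\
\dot\beta&=-u\beta+\tfrac13(P+2Q-e)+\tfrac23\eta .
\end{aligned}\tag{5}$$

The system (4)–(5) is equivalent to (3). It implies the conservation law $\dot P=2yQ-x(e+P)-\beta P$, so the condition $P=0$ propagates in vacuum.

We use the combinations

$$a=x+\tfrac12\beta,\quad b=y+\tfrac12\beta,\quad D=\tfrac34\beta^2-w,$$

$$\delta=1-y,\quad \zeta=x-2\delta,\quad B=\delta+\beta .$$

Here $a$ and $b$ are the analogues of $x$ and $y$ for the Einstein-frame metric $\Phi g_{\mu\nu}$. Note that $u=a+b=1+B+\zeta$ and $\dot w=2bw+\beta\eta$. Substitution in (4)–(5) gives three identities that do not contain the radial pressure:

$$\dot b=\tfrac12\left(1-b^2-e-w-\tfrac34\beta^2\right), \tag{6}$$

$$\dot\zeta=-\zeta-\tfrac14\zeta^2-\tfrac34x^2-\eta-2w, \tag{7}$$

$$\dot B=\zeta(1-B)-B^2+Q+\eta+w. \tag{8}$$

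If $\epsilon\ge0$, then by (6) the function $(1-b)\exp\int\frac12(1+b)\,d\tau$ is non-decreasing. It tends to zero at the center. Hence

$$\epsilon\ge0\quad\Longrightarrow\quad b\le1\ \text{ everywhere}. \tag{9}$$

On and outside the surface $P=0$, and (4) takes the equivalent forms

$$2ab=1-b^2+D,\qquad u^2=1+a^2+D,\qquad 3\delta^2=2B+2b\zeta+w . \tag{10}$$

In the exterior we also have

$$\dot a=-ua-w,\qquad \dot u=1-u^2-2w,\qquad \dot D=-\tfrac32u\beta^2-2bw . \tag{11}$$

## 3. Mass of the dilasphere for an arbitrary equation of state

### 3.1 Results

Let $W$ be any admissible potential.

**Theorem 1.** *For a star with $\epsilon\ge0$, the mass $M_{\rm dil}$ has the sign of $\Phi_*-1$. If also $p_t\ge0$, then*

$$M_{\rm dil}<\tfrac13M .$$

No EOS, monotonicity of the density or upper limit on the pressures is assumed.

For the strong-field bound, define

$$h(u)=\frac{\operatorname{arcosh}u}{\sqrt{u^2-1}},\qquad
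F(\delta)=\frac32\,\frac{2+\delta}{2-\delta}\,\exp\!\left[-\left(\delta+\tfrac32\delta^2\right)h\!\left(1+\tfrac32\delta^2\right)\right]. \tag{12}$$

**Theorem 2.** *Let a star have $\Phi\ge1$ everywhere and $\Phi_*>1$. Then $\delta_*=1-\sqrt{1-2m_*/r_*}$ lies in $(0,2/3)$, and*

$$0<\frac{M_{\rm dil}}M<1-\frac1{F(\delta_*)} .$$

*The hypothesis holds whenever $\epsilon\ge p_r+2p_t$ and the two sides are not identically equal.*

The function $F$ decreases from $F(0)=3/2$ to $F(2/3)=1$. The table lists rounded values of the formula.

| $\delta_*$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 | 2/3 |
|---|---|---|---|---|---|---|---|
| $m_*/r_*$ | 0 | 0.095 | 0.180 | 0.255 | 0.320 | 0.375 | 4/9 |
| $1-1/F$ | 33.3% | 32.4% | 29.6% | 25.3% | 19.6% | 12.8% | 0 |

**Theorem 3.** *Both bounds are optimal for each fixed admissible $W$.*

*(a) There are perfect-fluid stars with $0\le3p\le\epsilon$ and with $M_{\rm dil}/M$ arbitrarily close to $1/3$.*

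*(b) For every $\delta_0\in(0,2/3)$ there are stars with $p_r,p_t\ge0$ and $\epsilon\ge p_r+2p_t$ for which $(\delta_*,M/m_*)$ is arbitrarily close to $(\delta_0,F(\delta_0))$.*

### 3.2 The exterior field and the sign of the dilasphere mass

**Lemma 1.** *If $\Phi_*=1$, the exterior is Schwarzschild and $M=m_*$. Otherwise, for all $l\ge l_*$,*

$$(\Phi-1)\beta<0,\qquad a,b,D>0,\qquad M\le r\sqrt\Phi\,ab . \tag{13}$$

*If $\Phi_*>1$, then in addition $x>0$ and*

$$m<M<rya . \tag{14}$$

*Proof.* Put $\psi=\Phi-1$. In the exterior,

$$(r^2N\psi\psi')'=r^2N\left[\psi'^2+\tfrac23\psi(\Phi W_\Phi-2W)\right]\ge0,$$

and $r^2N\psi\psi'\to0$. So $\psi\psi'\le0$. If equality holds at one point, then $\psi$ vanishes beyond that point. By uniqueness for the dilaton equation it then vanishes in the whole exterior. This gives the first alternative and the sign of $\beta$.

By (4), $ra\to M$. Equations (6), (10) and (11) give

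$$(rN\Phi a)^{\displaystyle\cdot}=-rN\Phi w,\qquad \left(\frac b{N\sqrt\Phi}\right)^{\displaystyle\cdot}=-\frac{3\beta^2}{4N\sqrt\Phi}.$$

Comparison with the limits at infinity yields $M\le rN\Phi a$ and $N\sqrt\Phi\le b$. Hence $a,b>0$ and $M\le r\sqrt\Phi\,ab$. By (11), $D$ decreases strictly to zero, so $D>0$.

If $\Phi_*>1$, then $\beta<0$, $\eta>0$ and $x=a-\beta/2>0$. From (4)–(5),

$$\dot m=\frac{ry}2\left(w+\tfrac23\eta-x\beta\right)>0,\qquad
\left(\frac y{N\Phi}\right)^{\displaystyle\cdot}=\frac{x\beta-\eta/3}{N\Phi}<0 .$$

Thus $m<M$ and $N\Phi<y$, which proves (14). ∎

Related monotone ratios of metric functions in $f(R)$ gravity are studied by Muñoz-Palma et al. (2026).

For the sign statement in Theorem 1, it remains to show that $M<m_*$ when $\Phi_*<1$. In this case $\beta>0$, and $y>0$ gives $\beta<2b$. Set

$$k=\frac1b\sqrt{\frac{4D}3},\qquad \gamma=\frac1{1+k^2/2},\qquad \mu=\frac r2\left(1-b^2+\gamma D\right).$$

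Then $0<k\le\beta/b<2$, and $\mu\to M$ at infinity. Equations (6) and (11) can be written as

$$\dot b=\tfrac12(1-b^2-D)-w,\qquad \dot D=-2uD-2(u+b)w .$$

They give $\dot\gamma=2\gamma(1-\gamma)\left[(1-w)/b+w(u+b)/D\right]$, and therefore

$$\begin{aligned}
\frac{2\dot\mu}r={}&-\frac\beta2(1-b^2+\gamma D)+D\left[b(1+\gamma)-2\gamma u+\frac{2\gamma(1-\gamma)}b\right]\\
&+2w\left[b-\gamma^2(u+b)-\frac{\gamma(1-\gamma)D}b\right].
\end{aligned}$$

Insert $2u=2b+(1-b^2+D)/b$, $D=\frac34k^2b^2$ and $1-\gamma=\frac12\gamma k^2$. Using $\beta\ge kb$ and (9), we obtain

$$\begin{aligned}
\frac{2\dot\mu}r\le{}&\ \gamma bkD\left[\gamma k-\frac{2+k}4\right]
+bk(1-b^2)\left[\frac34\gamma k(\gamma k^2-1)-\frac12\right]\\
&+2\gamma^2bw\left[-1+\frac58k^2-\frac18k^4\right].
\end{aligned}$$

All three brackets are negative for $0<k<2$:

* The first is negative because $k^3+2(k-1)(k-2)>0$.
* The second is negative because $\gamma k<1$ and $\gamma k^2<4/3$.
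* The third is a quadratic in $k^2$ with no real root.

So $\mu$ decreases strictly, and $M<\mu_*$. Finally, $(2-k)(k^2-2k+4)\ge0$ implies

$$\gamma D\le b^2\left(k-\tfrac14k^2\right)\le b\beta-\tfrac14\beta^2=b^2-y^2 .$$

Hence $\mu\le m$, and $M<m_*$.

### 3.3 The one-third bound

Only the case $\Phi_*>1$ remains. Suppose, for a contradiction, that

$$M\ge\tfrac32m_*=\tfrac34r_*\delta_*(2-\delta_*).$$

We will show that this forces $\Phi_*$ to be too close to 1 for (13) to hold. Write $s=-\beta$. In Steps 1 and 3 all quantities are surface values.

**Step 1. Conditions at the surface.** We have $s>0$, $B=\delta-s$ and $a=\zeta+\frac32\delta+\frac12B$. The inequality $M<rya$ gives

$$4y\zeta+2yB>3\delta^2 . \tag{15}$$

By (10), $3\delta^2\ge2B+(2y-s)\zeta$. Combining the two inequalities,

$$(2y+s)\,\zeta>2\delta B . \tag{16}$$

It follows that $\zeta>0$. Indeed, if $\zeta\le0$, then $x>0$ gives $\delta>0$, so (16) gives $B<0$. This contradicts (15).

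**Step 2. The interior.** Let $(l_0,l_*]$ be the largest interval ending at the surface on which $\Phi>1$. There $\eta\ge0$, so $\dot\zeta\le-\zeta$ by (7). Hence $\zeta\ge\zeta_*>0$ on this interval. Since $\zeta=0$ at the center, we have $l_0>0$, $\Phi(l_0)=1$ and $\beta(l_0)\ge0$.

The inequality $b\le1$ says that $\delta\ge\beta/2$, or equivalently

$$\beta\le\tfrac23B,\qquad \delta\ge\tfrac13B . \tag{17}$$

In particular $B(l_0)\ge0$. Since $Q\ge0$, equation (8) gives

$$\dot B\ge\zeta(1-B)-B^2 . \tag{18}$$

The right side is positive at $B=0$, so $B>0$ on $(l_0,l_*]$. At the surface, therefore, $0<B_*<\delta_*<1$.

At the surface we also have $2y+s=2-\delta-B$ and

$$2\delta(1-B)-B(2-\delta-B)=(2-B)(\delta-B)>0 .$$

Together with (16), this yields $\zeta_*(1-B_*)>B_*^2$. By (18), $\dot B>0$ wherever $B=B_*$ in the interval. The level $B_*$ can thus be crossed only upward, and $B\le B_*$ throughout $[l_0,l_*]$.

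By (17), $x=\zeta+2\delta\ge\zeta$. So (7) gives $\dot\zeta\le-\zeta(1+\zeta)$, that is, $[\ln(1+1/\zeta)]^{\displaystyle\cdot}\ge1$. The $\tau$-length of the interval is therefore less than $\ln(1+1/\zeta_*)$. Integrating $(\ln\Phi)^{\displaystyle\cdot}=\beta\le\frac23B_*$, we find

$$\ln\Phi_*<\tfrac23B_*\ln(1+1/\zeta_*) . \tag{19}$$

**Step 3. The contradiction.** Multiply (15) by $\delta$, then use (16) and $s<\delta$. The result is $y(2+3\delta)\zeta>3\delta^3$. With $j=1/\delta>1$, it becomes

$$1+\frac1\zeta<q(j):=\frac{2j^3+j^2-3j+3}3 .$$

The derivative of $e^{-j}q(j)$ is $-\frac13e^{-j}(j-3)(2j^2+j-2)$. Its maximum on $j\ge1$ is therefore $19e^{-3}<1$. Hence $\ln(1+1/\zeta)<1/\delta$, and (19) gives

$$\sqrt\Phi<e^{c},\qquad c=\frac B{3\delta}>0 .$$

On the other hand, by (10) and $B<\delta$,

$$2ab=\tfrac32\delta(2-\delta)-\tfrac12B(2-B)-w<\tfrac32\delta(2-\delta)(1-c).$$

Now (13) implies

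$$M<\tfrac32m_*\,e^c(1-c)<\tfrac32m_* .$$

This contradicts our assumption and completes the proof of Theorem 1. ∎

### 3.4 The strong-field bound

We first prove the last sentence of Theorem 2. Suppose $T\le0$. By (3), the flux $r^2N\Phi'$ decreases on any maximal interval where $\Phi<1$. The flux is non-positive at the left end of such an interval, so $\Phi$ could never return to 1 or tend to 1. Hence $\Phi\ge1$. The strong maximum principle then gives $\Phi>1$, unless $\Phi\equiv1$ and $T\equiv0$.

Now assume $\Phi\ge1$ and $\Phi_*>1$. By (7), $e^\tau\zeta$ is non-increasing, and it vanishes at the center. Thus

$$z:=x+2y=2+\zeta\le2\quad\text{everywhere}.$$

In the exterior $z=a+2b+\frac32s$. Since $D>0$, equation (10) gives $u>1$ and

$$a+2b>\frac{1+3b^2}{2b}\ge\sqrt3 .$$

Consequently

$$\tfrac13<b<y<1,\quad a<\tfrac43,\quad 1<u<\tfrac53,\quad z>\sqrt3,\quad s<\tfrac23(2-\sqrt3)<0.18 . \tag{20}$$

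In particular $0<\delta_*<2/3$, and $X:=x+\beta=u-y>0$.

The representation $h(u)=\int_0^\infty dt/(u+\cosh t)$ shows that $h$ is decreasing and convex. We also use

$$h(1)=1,\quad h_u(1)=-\tfrac13,\quad h(\tfrac32)<0.87,\quad h(\tfrac53)>0.82,\quad (u^2-1)h_u+uh=1 .$$

**A monotone mass function.** Define

$$H=a\exp\left[-Xh(u)-w\right].$$

Using (11) and $\dot X=-uX-w+\eta/3$, we find

$$(\ln rH)^{\displaystyle\cdot}=-w\left(\frac1a+2b-h-2Xh_u\right)-\eta\left(\frac h3-s\right). \tag{21}$$

Both brackets are positive by (20). Since $rH\to M$, it follows that

$$M<r_*H_* .$$

For $w=\eta=0$ the function $rH$ is constant. It is then the mass of the massless exterior solution of Brans (1962).

**Maximization at fixed $y$.** By (4), we may regard $w=1-y^2-2xy-z\beta$, and hence $H$, as functions of $(x,y,\beta)$. We move the surface data in two stages.

First, increase $\beta$ at fixed $x$ until $w=0$. The final value $\beta+w/z$ is still negative, because $w<\frac34s^2$. The quantities $a$, $u$ and $X$ increase along the way, and

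$$\partial_\beta\ln H=\frac1{2a}-h-Xh_u+z>0 .$$

Second, keep $w=0$, so that $\beta=(1+3y^2)/z-2y$, and increase $z$ to 2. Then $d\beta/dz=-\nu$, where $\nu=(1+3y^2)/z^2$. Along this path $\beta<0$, and

$$\tfrac13<\nu<\frac{2y}z<1,\qquad b=\frac{1+3y^2}{2z}>\tfrac13,\qquad a<2\delta<\tfrac43 .$$

Again $a$, $u$ and $X$ increase, and

$$\frac{d\ln H}{dz}=\frac{1-\nu/2}a-(1-\nu)(h+Xh_u)>(1-\nu)\left(\frac5{4a}-h\right)\ge0 .$$

The last inequality is clear for $a\le5/4$. For $a>5/4$ we have $u>3/2$, so $h<0.87<15/16<5/(4a)$.

The path ends at

$$x=2\delta,\qquad \beta=-\delta+\tfrac32\delta^2 . \tag{22}$$

There $a=\frac34\delta(2+\delta)$, $X=\delta+\frac32\delta^2$ and $u=1+\frac32\delta^2$. Thus $H=\frac12\delta(2-\delta)F(\delta)$ at the end point, and $M<F(\delta_*)\,m_*$. Together with (14), this proves Theorem 2. ∎

The monotonicity of $F$ follows from $h_u\ge-\frac13$ and $h(1+\frac32\delta^2)\ge1-\frac12\delta^2$. For $0<\delta\le2/3$ these give

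$$\frac{d\ln F}{d\delta}\le\delta\left(-3+\frac{\delta}{4-\delta^2}+\frac32\delta+3\delta^2\right)<0 .$$

### 3.5 Stars that approach the bounds

Multiplying all lengths by $\kappa$ turns a star for the potential $\kappa^2W$ into a star for $W$. It leaves $\delta_*$ and $M/m_*$ unchanged. We may therefore take $\kappa$ small and start from the massless theory $\kappa=0$. The next lemma uses the overshoot–undershoot method, as in Coleman (1977).

**Lemma 2.** *Consider a family of regular interiors for $\kappa^2W$ with $\epsilon\ge0$, each ending at a surface where $P=0$. Assume that the family depends continuously on the central value $\Phi_c$ and on small $\kappa\ge0$. At $\kappa=0$, let the surface values of $r,x,y,\beta$ and $\Phi/\Phi_c$ be independent of $\Phi_c$, with $\beta_*<0$, $b_*>0$ and $0<\delta_*<1$.*

*Then a sequence of these interiors, with $\kappa\to0^+$, extends to stars. Along this sequence $\delta_*$ tends to its massless value, and $\liminf M/m_*$ is at least the massless value of $r_*H_*/m_*$.*

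*Proof.* Continue each interior as a vacuum solution. As long as $\Phi>1$ and $D>0$, we have $s>0$, and (9)–(10) keep $a,b>0$ and $u>1$. Hence

$$\dot s\le-s,\qquad \dot a\le-a .$$

The solution can therefore be continued, and $\ln\Phi$ can fall by no more than the current value of $s$.

For $\kappa=0$ these estimates hold for all later $\tau$, with no restriction on $\Phi$. The dilaton then tends to a limit proportional to $\Phi_c$. Choose a short interval $I$ centered on the value of $\Phi_c$ for which this limit is 1. For small $\kappa$, every member of $I$ has $\Phi_*>1$ and $D_*>0$.

Call $\Phi_c\in I$ an *undershoot* if $\Phi$ reaches 1 while $D>0$. Call it an *overshoot* if $D$ reaches 0 while $\Phi>1$. The two events cannot coincide, since that would give $\Phi-1=\Phi'=0$ and hence $\Phi\equiv1$ in the exterior. Both crossings are transversal, the second by (11). The two sets are therefore open and disjoint.

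For small $\kappa>0$, the lower end of $I$ is an undershoot, by continuity from $\kappa=0$. The upper end is not an undershoot. Indeed, at $\kappa=0$ it reaches a point where $\ln\Phi>s$, and this persists for small $\kappa$. Since $I$ is connected, some $\Phi_c\in I$ belongs to neither set.

For this value, $\Phi>1$ and $D>0$ in the whole exterior. Then $a,s=O(e^{-\tau})$ and $w<\frac34s^2\to0$. By (10), $b\to1$, so $r\to\infty$ with $r=O(e^\tau)$. It follows that $W(\Phi)\to0$ and $\Phi\to1$. Also $N$ tends to a positive constant, which we normalize to 1.

The dilaton equation now has the form

$$\psi''+o(1)\psi'=\left[\tfrac23\kappa^2W_{\Phi\Phi}(1)+o(1)\right]\psi .$$

Its solutions that tend to zero decay exponentially, together with their derivatives.

The Einstein-frame mass $m_E=\frac12r\sqrt\Phi\,(1-b^2)$ is non-negative by (9). By (6), it satisfies

$$\dot m_E=\tfrac12r\sqrt\Phi\,b\left(w+\tfrac34s^2\right)=O(e^{-\tau}).$$

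So $m_E$ increases to a finite limit $M>0$, and the solution is a star.

Now shrink $I$ and let $\kappa\to0$. At each fixed exterior $\tau$ we have $M\ge m_E(\tau)$, and $m_E(\tau)$ converges to its massless value. As $\tau\to\infty$, that value tends to $\lim ra$, which equals $r_*H_*$ by (21). ∎

We apply the lemma to two families. Both depend continuously on the parameters near the center, where the equations for the three fluxes are of Volterra type.

**Proof of Theorem 3(a).** Take a fluid of constant density $\epsilon=\Phi_c$, with $(\epsilon+p)N$ constant and $p(0)=p_0\Phi_c$. At $\kappa=0$, equations (5) give, as $p_0\to0$,

$$l_*^2\sim\frac{9p_0}{8\pi},\qquad (x,\delta,\beta)_*=\frac{8\pi}9l_*^2\,\big[(2,1,-1)+o(1)\big].$$

The pressure has a simple zero at the surface, so Lemma 2 applies for each small $p_0$. Since $r_*H_*/m_*\to3/2$, Lemma 2 and Theorem 1 give the claim.

**Proof of Theorem 3(b).** Take vacuum for $l<1$. Let $\tau_1$ correspond to $l=1$. For $\tau>\tau_1$ prescribe

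$$e=\frac{3\delta_0-\frac32\delta_0^2}\sigma,\qquad Q=\frac{3\delta_0^2}{2\sigma},$$

with $\sigma>0$ small, and define $P$ by (4). Put $\xi=(\tau-\tau_1)/\sigma$. At $\kappa=0$, as $\sigma\to0$, equations (5) give

$$(x,\delta,\beta)\to\xi\left(2\delta_0,\ \delta_0,\ -\delta_0+\tfrac32\delta_0^2\right),\qquad P\to3\delta_0^2\,\xi(1-\xi),$$

in $C^1$ on bounded $\xi$-intervals. So $P$ is positive up to a simple zero near $\xi=1$, and we place the surface there. Since

$$e-2Q=\frac{3\delta_0}\sigma\left(1-\tfrac32\delta_0\right)\to\infty,$$

we have $\epsilon>p_r+2p_t$ in the layer. For fixed small $\sigma$, these properties persist at small $\kappa$.

As $\sigma\to0$, the massless surface data tend to (22) with $\delta=\delta_0$. Hence $r_*H_*/m_*\to F(\delta_0)$. Lemma 2 and Theorem 2 complete the proof. ∎

## 4. Correspondence with f(R) gravity

For $f_R>0$ and $f_{RR}>0$, the substitution

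$$\Phi=f_R,\qquad W=\tfrac12(Rf_R-f)$$

turns the metric $f(R)$ equations into (3). Conditions (2) become

$$f(0)=0,\qquad f_R(0)=1,\qquad R\,(2f-Rf_R)>0\ \text{ for }R\ne0 .$$

The condition $\Phi\ge1$ in Theorem 2 is then the same as $R\ge0$.

The equivalence between the two theories is in general only local (Fiziev 2013). This is sufficient for Theorems 1 and 2, because their proofs use $W$ only on the range of $\Phi$ attained by the solution.

For $f=R+\alpha R^2$ with $\alpha>0$, one has $W=(\Phi-1)^2/8\alpha$, which is admissible. All three theorems therefore hold for the gravitational sphere of Astashenok et al. (2017). In the notation of Sbisà et al. (2019), Theorem 1 reads $M_{\rm g}<\frac32M_{\rm s}$ for every $\alpha>0$.

## 5. Discussion

The upper end of the range found by Fiziev and Marinov (2016) is close to an exact limit. No non-negative density and pressure profile, dilaton mass or admissible potential can put a third of the mass in the dilasphere. The share of about 33% found for white dwarfs by Staicova (2026) lies at this limit.

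For stars with $\Phi\ge1$ the limit falls with compactness. A share of 30% requires $m_*/r_*<0.18$, and a share of 20% is impossible once $m_*/r_*\ge0.32$. At low compactness,

$$1-\frac1{F(\delta)}=\frac13-\delta^2+O(\delta^3).$$

There is no linear term, so a first post-Newtonian calculation could not have decided whether 1/3 is exceeded.

The results have the following limits.

* They concern the mass function of the metric to which matter couples, in the limit $\Lambda\to0$.
* If $\Phi$ drops below 1 in the core, the bound 1/3 still holds, but we do not claim the stronger bound $F$.
* The stars constructed in Theorem 3 are much smaller than the dilaton Compton length, and those of part (b) are anisotropic.

The optimal bound for isotropic fluids at a given compactness remains open, as does the extension to rotating stars.
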